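# Degree-zero foliations on cominuscule Grassmannians: a proof by one transverse line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti, Kuster and Muniz proved that every codimension-one foliation of degree zero on a cominuscule Grassmannian is a pencil of hyperplane sections. We give a short, elementary and uniform proof. Frobenius' theorem produces the pencil near a transverse line. Its two generators are affine in each coordinate of the big cell, so they extend to the whole variety. Two short supplements extend the theorem to all rational homogeneous spaces of Picard number one and make it scheme-theoretic.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a rational homogeneous projective variety of Picard number one, let $L$ be the ample generator of $\operatorname{Pic}X$, and put $V=H^0(X,L)$.

A *codimension-one foliation of degree zero* on $X$ is a point $[\omega]\in\mathbb PH^0(X,\Omega^1_X\otimes L^2)$ such that $\omega$ is integrable ($\omega\wedge d\omega=0$) and vanishes only in codimension at least two. We write $\operatorname{Fol}(X)$ for the space of these foliations. It is denoted $\mathbb F\mathrm{ol}(X,1,0)$ in [BKM].

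For local sections $f,g$ of $L$, put
$$\{f,g\}=f\,dg-g\,df=f^2\,d(g/f).$$
This is an integrable section of $\Omega^1_X\otimes L^2$, independent of the trivialization used to compute it. For independent $f,g\in V$ it defines the pencil of hyperplane sections spanned by $f$ and $g$.

**Theorem 1** ([BKM, Theorem A]). *Let $X$ be a cominuscule Grassmannian. Every codimension-one foliation of degree zero on $X$ is a pencil of hyperplane sections. More precisely,*
$$\Theta\colon \operatorname{Gr}(2,V)\longrightarrow \operatorname{Fol}(X),\qquad \langle f,g\rangle\longmapsto[\{f,g\}],$$
*is a well-defined bijection.*

### Previous results

The case of projective space is classical. Quadrics and $\operatorname{Gr}(2,5)$ are due to Araujo, Corrêa and Massarenti [ACM].

Benedetti, Faenzi and Muniz [BFM] showed that $\Theta$ is always an embedding. Using representation theory, they showed that it is an isomorphism of schemes for a list of varieties that includes $\operatorname{Gr}(2,m)$, $\operatorname{Gr}(3,6)$, $LG(3,6)$, $OG(5,10)$, $OG(6,12)$, $E_6/P_1$ and $E_7/P_7$.

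Kuster [Ku] used deformations of rational curves along foliations to study Fano manifolds of Picard number one. She proved that codimension-one foliations of degree zero with respect to a minimal dominating family of rational curves are algebraically integrable. She also proved that they are pencils of hyperplane sections on adjoint varieties of Picard number one.

Theorem 1 was proved in full in [BKM]. That proof combines three ingredients:

- The vanishing $H^0(X,\Omega^p_X\otimes L^2)=0$ for $p\ge2$. It is obtained type by type from the Bott–Borel–Weil theorem, with computer calculations in the exceptional types.
- The algebraicity criterion [AD, Proposition 7.5], which rests on Harder–Narasimhan filtrations and the Bogomolov–McQuillan theorem.
- The description of the resulting rational first integral in [LPT, Proposition 3.5].

### What is new

Our proof of Theorem 1, in §3, uses none of these three ingredients. Its tools are the local Frobenius theorem, the identity theorem, and the standard affine chart recalled in §2. It has no case distinction, and it constructs the two hyperplanes directly.

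The method also gives a stronger statement, proved in §4. Give $\operatorname{Fol}(X)$ the scheme structure defined by the quadratic equations $\omega\wedge d\omega=0$.

**Theorem 2.** *For every rational homogeneous projective variety $X$ of Picard number one, $\Theta$ is an isomorphism of schemes.*

To my knowledge, the scheme-theoretic statement is new even for general Grassmannians $\operatorname{Gr}(r,m)$.

The individual ideas have antecedents. Transverse minimal rational curves are the starting point of [Ku]. It is classical that a foliation retracts a neighbourhood of a compact transversal onto that transversal. Extension from a neighbourhood of a subvariety is the subject of [HM] and [Ko], although we use no result of that theory. The observation that a function affine in enough directions is a polynomial is familiar from the study of rank-one affine functions of matrices (cf. [Ba]).

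## 2. The standard chart

We recall the standard description of $X$. Write $X=G/P$, where $G$ is simple and simply connected and $P$ is the maximal parabolic subgroup attached to a simple root $\alpha$. Then $V^\vee$ is the corresponding fundamental representation, and $X$ is the orbit of the point $[w]$ given by a highest weight vector $w\in V^\vee$.

Let $v\in\mathfrak g$ be a root vector for $-\alpha$. We have $vw\neq0$ and $v^2w=0$, so
$$\exp(tv)\,w=w+t\,vw .$$
The closure of the corresponding curve in $X$ is therefore a line $\ell$. Since $\operatorname{Pic}X=\mathbb ZL$, every nonzero effective divisor is ample. Hence:

**(A)** *Every hypersurface of $X$ meets every line of $X$.*

Let $A\subset\mathfrak g$ be the nilradical of the parabolic subalgebra opposite to $\mathfrak p$. The map $x\mapsto[\exp(x)w]$ identifies the vector space $A$ with a Zariski-open subset of $X$, the big cell. The highest weight coordinate $\sigma\in V$ has no zeros on $A$. The Levi factor $K$ of $P$ is connected and acts linearly on $A$.

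The variety $X$ is *cominuscule* when $A$ is abelian. In that case the isotropy representation $A$ of $K$ is irreducible (see, for example, [RRS]). Thus:

**(B)** *If $X$ is cominuscule, then $\exp(x)$ acts on $A$ as translation by $x$, and $K$ acts irreducibly on $A$.*

In particular, for $x\in A$ and $k\in K$, the affine line $t\mapsto x+t\,kv$ closes up to the line $\exp(x)k\,\ell$. We also obtain:

**(C)** *If $X$ is cominuscule and $O\subset K$ is a nonempty open set in the Euclidean topology, then the vectors $kv$, $k\in O$, span $A$.*

Indeed, a linear form vanishing on $Ov$ vanishes on $Kv$ by the identity theorem, and $Kv$ spans $A$ by irreducibility.

For an ordinary Grassmannian, $A$ is a space of matrices, $Kv$ consists of the matrices of rank one, and $\sigma$ is a Plücker coordinate.

## 3. Proof of Theorem 1

In this section $X$ is cominuscule. Neighbourhoods are Euclidean, sections are holomorphic, and $\omega|_\ell$ denotes the pullback of $\omega$ to $\ell$ as a twisted form.

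**Lemma 1 (a transverse line).** *If $0\ne\omega\in H^0(X,\Omega^1_X\otimes L^2)$, then $\omega|_{\gamma\ell}\neq0$ for some $\gamma\in G$.*

*Proof.* Choose $x\in A$ with $\omega_x\ne0$. By (C), there is $k\in K$ with $\omega_x(kv)\neq0$. Take $\gamma=\exp(x)k$. ∎

After translating by $G$, we may thus assume that $\omega|_\ell\ne0$. The bundle $\Omega^1_\ell\otimes L^2|_\ell$ is trivial, and it is generated by $\{a,b\}$ for any basis $a,b$ of $H^0(\ell,L|_\ell)$. So $\omega|_\ell$ vanishes nowhere, and after rescaling $a$ we have $\omega|_\ell=\{a,b\}$. This is where the degree-zero hypothesis enters.

**Lemma 2 (the pencil near the line).** *Suppose that $\omega$ is integrable and that $\omega|_\ell=\{a,b\}\neq0$. Then there are sections $f,g$ of $L$ on a neighbourhood of $\ell$ such that*
$$f|_\ell=a,\qquad g|_\ell=b,\qquad \omega=\{f,g\}. \tag{1}$$
*Their germs along $\ell$ are unique.*

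*Proof.* We first show that (1) has a unique solution in germs at each point $p\in\ell$. Replacing $(a,b)$ by $(b,-a)$ if necessary, assume that $a(p)\ne0$. Trivialize $L$ near $p$. Then $t=b/a$ is a local coordinate on $\ell$, and $\omega|_\ell=a^2dt$.

By Frobenius' theorem, $\omega=u\,dh$ near $p$, with $u(p)\ne0$. Since $\omega|_\ell$ does not vanish, $h|_\ell$ is also a local coordinate. Composing $h$ with a function of one variable, we arrange that $h|_\ell=t$. This condition determines $h$, because $h$ is constant on the local leaves and each leaf near $p$ meets $\ell$. It therefore determines $u$ as well, and $u|_\ell=a^2$.

Since $\{f,g\}=f^2d(g/f)$, the conditions (1) now say exactly that
$$f^2=u,\qquad f|_\ell=a,\qquad g=hf .$$
The unit $u$ has exactly one square root that restricts to $a$. So there is exactly one solution at $p$.

By uniqueness, the local solutions glue near $\ell$. In detail, cover $\ell$ by finitely many open sets $U_i\subset X$, with a solution defined near each $\overline{U_i}$. The points of $\overline{U_i}\cap\overline{U_j}$ where the two solutions have different germs form a closed set disjoint from $\ell$. Remove these closed sets from $\bigcup U_i$. ∎

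**Lemma 3 (extension).** *Every section $s$ of $L$ on a connected open neighbourhood $U$ of $\ell$ is the restriction of an element of $V$.*

*Proof.* Consider the holomorphic function $\varphi=s/\sigma$ on $U\cap A$. Since $\ell$ is compact, there are neighbourhoods $B$ of $0\in A$ and $O$ of $1\in K$ such that the whole line $\exp(x)k\,\ell$ lies in $U$ whenever $x\in B$ and $k\in O$.

On such a line, $s$ and $\sigma$ are sections of $\mathcal O_{\mathbb P^1}(1)$, that is, linear forms. Moreover $\sigma$ vanishes only at $t=\infty$. Hence
$$t\longmapsto\varphi(x+t\,kv)\quad\text{is an affine function.}$$

By (C), we can choose a basis of $A$ among the vectors $kv$ with $k\in O$. In the corresponding coordinates $x_1,\dots,x_n$ we have $\partial^2\varphi/\partial x_i^2=0$ on $B$ for every $i$. So the Taylor series of $\varphi$ at $0$ has degree at most one in each variable. In particular, it is a polynomial $\Phi$.

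The rational section $\Phi\sigma$ of $L$ agrees with $s$ near $0$, and hence on $U$ by the identity theorem. Its polar divisor therefore misses $\ell$. By (A), that divisor is empty, so $\Phi\sigma\in V$. ∎

**Proof of Theorem 1.** *Every foliation is a pencil.* Let $[\omega]\in\operatorname{Fol}(X)$. By Lemma 1, we may assume that $\omega|_\ell\neq0$. Lemma 2 gives $\omega=\{f,g\}$ near $\ell$. By Lemma 3, $f$ and $g$ extend to elements of $V$. The equality $\omega=\{f,g\}$ then holds on all of $X$, and $f,g$ are independent because $\omega\ne0$.

*The map $\Theta$ is well defined.* If $f,g\in V$ are independent, then $\{f,g\}=f^2d(g/f)$ is nonzero and integrable. Up to a scalar, it depends only on $\langle f,g\rangle$. By Lemma 1 and the paragraph following it, this form vanishes nowhere along some line. By (A), its zero set contains no hypersurface.

*The map $\Theta$ is injective.* Suppose that two pencils have the same image. Choose bases with $\{f,g\}=\{f_1,g_1\}$. By Lemma 1, we may assume that this form is nonzero on $\ell$. The two pairs then restrict to bases of $H^0(\ell,L|_\ell)$ that differ by a matrix in $SL_2(\mathbb C)$. After applying this matrix to $(f_1,g_1)$, the pairs agree on $\ell$. By the uniqueness in Lemma 2, they agree near $\ell$, and hence everywhere. ∎

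## 4. Proof of Theorem 2

This section is not needed for Theorem 1. Now $X=G/P$ is any rational homogeneous projective variety of Picard number one.

### 4.1. Bijectivity

The cominuscule hypothesis was used only in Lemmas 1 and 3, and Lemma 1 was applied only to integrable forms. It suffices to reprove these two statements.

Let $\pi\colon G\to X$ be the map $\gamma\mapsto[\gamma w]$. Evaluation on $\gamma w$ trivializes $\pi^*L$. A twisted form $\omega$ thus pulls back to an ordinary $1$-form $\tilde\omega$ on $G$. A local section $s$ of $L$ pulls back to a function $\tilde s$ satisfying
$$\tilde s(\gamma q)=\chi(q)\,\tilde s(\gamma)\qquad(q\in P),\tag{2}$$
where the character $\chi$ is defined by $qw=\chi(q)w$. We regard elements of $\mathfrak g$ as left-invariant vector fields on $G$. The integral curve of $v$ through $\gamma$ projects into the line $\gamma\ell$.

*Proof of Lemma 1 for integrable $\omega$.* Put
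$$\mathfrak s=\{\xi\in\mathfrak g:\tilde\omega(\xi)\equiv0\}.$$
This subspace contains $\mathfrak p$. It is proper because $\omega\neq0$, and it is a Lie subalgebra because $\tilde\omega$ is integrable. Since $\mathfrak p$ and $v$ generate $\mathfrak g$, we have $v\notin\mathfrak s$. So $\tilde\omega(v)$ is nonzero at some $\gamma\in G$, and then $\omega|_{\gamma\ell}\ne0$. ∎

*Proof of Lemma 3.* We use the standard presentation of a finite-dimensional irreducible module [Hu, §21.4]. For our fundamental weight it says that the annihilator of $w$ in the enveloping algebra $\mathcal U(\mathfrak g)$ is the left ideal generated by
$$\xi-d\chi(\xi)\quad(\xi\in\mathfrak p)\qquad\text{and}\qquad v^2 .$$

All these generators kill the germ of $\tilde s$ at $1\in G$. For the first family this follows from (2). For $v^2$, note that $\gamma\ell\subset U$ when $\gamma$ is near $1$. Then $s|_{\gamma\ell}$ is a linear form, so
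$$\tilde s(\gamma\exp tv)=s(\gamma w+t\,\gamma vw)$$
is affine in $t$.

Consequently $Dw\mapsto(D\tilde s)(1)$, for $D\in\mathcal U(\mathfrak g)$, is a well-defined linear form on $V^\vee$. Call it $s_0\in V$. The function $\tilde s_0(\gamma)=s_0(\gamma w)$ satisfies
$$(D\tilde s_0)(1)=s_0(Dw)=(D\tilde s)(1)\qquad\text{for all }D\in\mathcal U(\mathfrak g).$$
So $\tilde s_0$ and $\tilde s$ have the same Taylor series at $1$, and $s=s_0$ on $U$. ∎

The proof of Theorem 1 now shows that the morphism $\Theta$ is bijective for every such $X$.

### 4.2. The scheme structure

Let $\omega=\{f,g\}$ with $f,g\in V$ independent. We may assume that $\omega|_\ell\ne0$. A Zariski tangent vector to $\operatorname{Fol}(X)$ at $[\omega]$ is the class modulo $\omega$ of a form $\eta\in H^0(X,\Omega^1_X\otimes L^2)$ satisfying
$$\omega\wedge d\eta+\eta\wedge d\omega=0.\tag{3}$$
Subtracting a multiple of $\omega$, we may assume that $\eta|_\ell=0$.

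We claim that at each $p\in\ell$ there are unique germs $f',g'$ of sections of $L$ such that
$$f'|_\ell=g'|_\ell=0,\qquad \eta=\{f',g\}+\{f,g'\}.\tag{4}$$

By symmetry, assume that $f(p)\neq0$. Trivialize $L$ by $f$ and put $h=g/f$, so that $\omega=dh$. Choose local coordinates $(h,z_2,\dots,z_n)$ in which $\ell=\{z=0\}$.

Equation (3) reads $dh\wedge d\eta=0$, which says that $\eta$ is closed on the level sets of $h$. Integrating along these level sets from $z=0$ gives a unique decomposition
$$\eta=dm+c\,dh,\qquad m|_\ell=0,$$
with $m$ and $c$ holomorphic. Since $\eta|_\ell=0$, also $c|_\ell=0$. On the other hand,
$$\{f',g\}+\{f,g'\}=d(g'-hf')+2f'\,dh .$$
So the unique solution of (4) is $f'=c/2$, $g'=m+hc/2$. This proves the claim.

These germs glue near $\ell$ as in Lemma 2, and they extend to elements of $V$ by Lemma 3. By (4), the class of $\eta$ lies in the image of $d\Theta$. Thus $d\Theta$ is surjective at every point.

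Since $\Theta$ is bijective, $\operatorname{Fol}(X)$ is irreducible of dimension $\dim\operatorname{Gr}(2,V)$. We have just shown that its Zariski tangent spaces have at most this dimension, so it is smooth. Then $\Theta$ is a bijective morphism of smooth complex varieties with bijective differentials. It is therefore an isomorphism. ∎

**Remark.** Theorem 2 concerns the projective scheme cut out by the quadrics $\omega\wedge d\omega=0$. It does not assert that these quadrics generate a saturated ideal. For $X=OG(2,m)$, a non-reduced structure is reported in [BKM, Remark 4.2], on the basis of [BFM, Proposition 6.3]. Theorem 2 rules this out for the projective scheme, but allows the affine cone defined by the quadrics to be non-reduced at its vertex.

## References

[ACM] C. Araujo, M. Corrêa, A. Massarenti, *Codimension one Fano distributions on Fano manifolds*, Commun. Contemp. Math. 20 (2018).

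[AD] C. Araujo, S. Druel, *On Fano foliations*, Adv. Math. 238 (2013), 70–118.

[Ba] J. M. Ball, *Convexity conditions and existence theorems in nonlinear elasticity*, Arch. Rational Mech. Anal. 63 (1977), 337–403.

[BFM] V. Benedetti, D. Faenzi, A. Muniz, *Codimension one foliations on homogeneous varieties*, arXiv:2209.06487.

[BKM] V. Benedetti, C. Kuster, A. Muniz, *Minimal-degree foliations on cominuscule Grassmannians*, arXiv:2604.05553.

[HM] H. Hironaka, H. Matsumura, *Formal functions and formal embeddings*, J. Math. Soc. Japan 20 (1968), 52–82.

[Hu] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Graduate Texts in Mathematics 9, Springer, 1972.

[Ko] J. Kollár, *Neighborhoods of subvarieties in homogeneous spaces*, arXiv:1308.5603.

[Ku] C. Kuster, *Codimension-one foliations on adjoint varieties*, arXiv:2503.14446.

[LPT] F. Loray, J. V. Pereira, F. Touzet, *Foliations with trivial canonical bundle on Fano 3-folds*, Math. Nachr. 286 (2013), 921–940.

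[RRS] R. Richardson, G. Röhrle, R. Steinberg, *Parabolic subgroups with abelian unipotent radical*, Invent. Math. 110 (1992), 649–671.
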